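# THE MODULI SPACE OF STRINGS IN NONCOMMUTATIVE GAUGE THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct BPS solutions of four dimensional $\mathcal N=4$ $U(1)$ noncommutative gauge theory that describe $N_+$ semi-infinite D1 strings ending on a D3 brane from one side and $N_-$ from the other, for all $N_\pm$ and all positions of the endpoints. We prove that these are the only regular BPS solutions with one scalar field which approach fluxons at the Coulomb rate along the commutative axis. The moduli space is therefore ${\rm Sym}^{N_+}{\bf R}^3\times{\rm Sym}^{N_-}{\bf R}^3$. The $N$-fluxons of Gross and Nekrasov form the $3N$ dimensional diagonal of the $6N$ dimensional component $N_+=N_-=N$, and the new solutions converge to them when the endpoints meet in pairs. The construction is linear: the fields are matrix elements of the coordinates between Dirac zero modes in an ordinary abelian background, in which the endpoints superpose as point charges.

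## 1. Introduction

A D3 brane in a constant $B$-field is described, in a decoupling limit, by noncommutative gauge theory [1], and D1 strings that meet the brane appear as nonsingular solitons. Gross and Nekrasov found the soliton of one semi-infinite string in [2]. In [3] they found the $N$-fluxon, which describes $N$ infinite strings passing through the brane (see also [4]). Among its fluctuations they identified a zero mode which they interpreted as the splitting of a string in two. They left open the construction of the solution at finite separation.

Later work classified the finite energy solutions of the two dimensional theory [5], added fluxons to known solitons [6,7], extended them to $U(N)$ [8], and recovered them from Nahm data [9]. The noncommutative Nahm construction [2,10] is in principle a recipe for further solutions. It requires matrix Nahm data with prescribed asymptotics, which are difficult to find already for ordinary Dirac monopoles [11]. We know of no earlier $U(1)$ solution with two or more string ends at general positions, and of no classification that allows the gauge field to depend on $x_3$. Here we solve both problems.

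Our starting point is an ordinary $U(1)$ theory with Dirac monopoles in a constant magnetic field. For one monopole this background was related to the noncommutative soliton in [12], through the Seiberg-Witten map and a rotation in target space. We pass instead to operators by projecting the coordinates onto Dirac zero modes. This is Nahm's transform [14], and it resembles Ellwood's map from branes to matrices [13]. The transform of the constant field alone was computed, on a torus, in [15]. The observation used here is that the infinite dimensional "Nahm data" of the abelian background are themselves the noncommutative fields.

In Section 2 we fix the boundary conditions and state the result. In Section 3 we construct the solutions. In Section 4 we show that they contain the required strings, that their fields decay in the noncommutative plane, and that they fuse into fluxons. In Section 5 we prove that there are no others, adapting the reciprocity argument of [16]. Section 6 contains some final remarks.

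## 2. Noncommutative BPS Equations

### 2.1. Notations

We use the conventions of [3]. Thus $[x_1,x_2]=-i\theta$ with $2\theta=1$, and $c=x_1-ix_2$ is the annihilation operator in the Fock space $\mathcal H$. We write $s=x_3$, and a prime denotes $\partial_s$. We consider static fields with $A_0=0$ and one scalar $\Phi$, and trade them for Hermitian covariant coordinates $X_i$:

$$\tfrac12(D_1-iD_2)=X_1-iX_2,\qquad \Phi=2(X_3-s).\tag{2.1}$$

The BPS equations $B_i+[D_i,\Phi]=0$ then take the form of Nahm's equations, as noted in [7]:

$$[D_3,X_i]=i\epsilon_{ijk}[X_j,X_k],\qquad D_3=\partial_s+A_3 .\tag{2.2}$$

On a solution $B_{1,2}=2[D_3,X_{1,2}]$ and $B_3=2-2[D_3,X_3]$. Any unitary isomorphism of Hilbert spaces counts as a gauge transformation. Norms of operators are operator norms, and $C$ denotes various constants.

### 2.2. Fluxons and boundary conditions

The vacuum is $X_i=x_i$. Let $p=(p^1,\dots,p^N)$ be an unordered list of points of ${\bf R}^3$, with repetitions allowed. The $N$-fluxon through these points [3,5] acts in $\mathcal H\oplus{\bf C}^N\cong\mathcal H$:

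$$A_3=0,\qquad X_i^{p}=x_i\oplus{\rm diag}(p^1_i,\dots,p^N_i).\tag{2.3}$$

We call a solution *regular* if, in the gauge $A_3=0$, the $X_i(s)$ are self-adjoint, the differences $X_i(s)-X_i(0)$ are bounded and smooth in norm, and (2.2) holds for quadratic forms on the common domain $\mathcal V$ of the $X_i$.

Let $p$ and $q$ be lists of $N_+\ge0$ and $N_-\geq 0$ points. A regular solution has *type* $(p;q)$ if for large positive $s$ there is a norm-smooth gauge transformation after which

$$\|A_3\|+\sum_i\|X_i-X_i^{p}\|\le C/|s| ,\tag{2.4}$$

and the same holds for large negative $s$ with $q$ in place of $p$. This is the falloff of the potentials of a magnetic charge. Such a solution has strings running from the $p^a$ to $s=+\infty$ and from the $q^b$ to $s=-\infty$. The fluxon has $p=q$. The soliton of [2] has one point in $p$ and none in $q$.

The type is gauge invariant. Indeed, suppose that a unitary conjugates $X^p(s)$ to $X^{\tilde p}(s)$ up to $O(1/s)$. The component $i=3$ forces its off-diagonal blocks to be $O(s^{-2})$. Along a sequence $s\to\infty$ its finite dimensional block then converges to a unitary that conjugates ${\rm diag}\,p$ to ${\rm diag}\,\tilde p$. Hence $p=\tilde p$, and likewise for $q$.

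### 2.3. The result

We shall prove the following statements.

**(A) Existence.** For every pair of lists there is a regular solution of type $(p;q)$, given by (3.9). At every $s$ its fields $\Phi$ and $B_i$ are compact operators, that is, they vanish at infinity in the noncommutative plane.

**(B) Fusion.** Let $N_+=N_-=N$, and let $p^a$ and $q^a$ both tend to a point $z^a$ for each $a$. In a suitable gauge the solution converges to the $N$-fluxon through the $z^a$, in norm and uniformly in $s$.

**(C) Uniqueness.** Any two regular solutions of the same type are gauge equivalent.

## 3. Strings from Dirac Monopoles

### 3.1. The abelian background

Let $Z$ be the set of points that occur in $p$ or $q$. For $z\in Z$ let $k_z$ be its multiplicity in $p$ minus its multiplicity in $q$, and put $n=\sum|k_z|$. On an auxiliary commutative ${\bf R}^3$ with coordinates $y_i$ consider

$$\varphi=2y_3+\sum_{z\in Z}\frac{k_z}{2r_z},\qquad r_z=|y-z|.\tag{3.1}$$

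Since $\varphi$ is harmonic and the $k_z$ are integers, there is a Hermitian line bundle $L$ over ${\bf R}^3\setminus Z$ with a connection $\nabla$, unique up to gauge equivalence, such that

$$i[\nabla_j,\nabla_k]=\epsilon_{jkl}\,\partial_l\varphi .\tag{3.2}$$

On two-component spinors with values in $L$ define

$$\mathcal D=m-\sigma\cdot\nabla,\qquad m=\varphi-2s.\tag{3.3}$$

By (3.2) the spin terms in $\mathcal D^\dagger\mathcal D$ cancel. For smooth $u$ with compact support in ${\bf R}^3\setminus Z$ we therefore have

$$\|\mathcal Du\|^2=\|\nabla u\|^2+\|mu\|^2 .\tag{3.4}$$

We take $\mathcal D$ to be the closure from these test spinors. Then $\mathcal D^\dagger\mathcal D$ commutes with the $\sigma_j$. The space $E_s={\rm Ker}\,\mathcal D^\dagger$ consists of all square integrable solutions of $(m+\sigma\cdot\nabla)\psi=0$ on ${\bf R}^3\setminus Z$. Points with $k_z=0$ do not affect the closure, since a point has zero capacity.

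Hardy's inequality, together with $|\partial|u||\le|\nabla u|$, gives $\|u/r\|\le2\|\nabla u\|$, where $r$ is the distance to any point. From $\|(\nabla_3+m)u\|^2\ge0$ we get

$$\|\mathcal Du\|^2\ge\int\partial_3m\,|u|^2\ge2\|u\|^2-2n\|\nabla u\|^2 .$$

Using (3.4), and Hardy's inequality once more, we obtain

$$\|u\|^2\le(n+\tfrac12)\|\mathcal Du\|^2,\qquad 2\|(y_3-s)u\|\le(n+1)\|\mathcal Du\|.\tag{3.5}$$

These bounds depend neither on $s$ nor on the positions of the charges.

### 3.2. The solution

By (3.5) we have bounded operators

$$G=(\mathcal D^\dagger\mathcal D)^{-1},\qquad K=G\mathcal D^\dagger,\qquad P=1-\mathcal DK,\tag{3.6}$$

where $P$ is the projector onto $E_s$. They obey $P\mathcal D=0$, $KP=0$ and $KK^\dagger=G$. They depend analytically on bounded perturbations of $\mathcal D$, with

$$\delta P=-P\,\delta\mathcal D\,K-K^\dagger\delta\mathcal D^\dagger P,\qquad \delta K=K\left(K^\dagger\delta\mathcal D^\dagger P-\delta\mathcal D\,K\right).\tag{3.7}$$

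We use four variations. One is $\delta_0=\partial_s$. The others are $\delta_j=i[y_j,\cdot\,]$, the derivatives of conjugation by $e^{i\xi\cdot y}$. Since $\delta_0\mathcal D=-2$ and $\delta_j\mathcal D=i\sigma_j$,

$$P'=2(PK+K^\dagger P),\qquad [y_j,P]=K^\dagger\sigma_jP-P\sigma_jK .\tag{3.8}$$

If the lists $p$ and $q$ have no point in common, the solution acts in $E_s$ and is

$$\boxed{\;X_i=P\,y_i\,P,\qquad D_3=P\,\partial_s\;}\tag{3.9}$$

In general, each coincident pair $p^a=q^b=z$ cancels in (3.1). For each cancelled pair we add to (3.9) a one dimensional direct summand $X_i=z_i$, as in [6,7]. This preserves (2.2) and adds $z$ to both lists of the type. It thus suffices to prove (A) for disjoint lists.

Let us check the equations. By (3.8), $(1-P)y_jP=K^\dagger\sigma_jP$. Hence $X_jX_k=Py_jy_kP-P\sigma_j\sigma_kGP$, and

$$i\epsilon_{ijk}[X_j,X_k]=4P\sigma_iGP .$$

On the other hand,

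$$[D_3,X_i]=PP'y_iP+{\rm h.c.}=2PK(1-P)y_iP+{\rm h.c.}=4P\sigma_iGP .\tag{3.10}$$

So (2.2) holds.

The solution is regular. Since $[y_i,P]$ is bounded, $y_i$ is block diagonal up to a bounded operator, and $X_i$ is self-adjoint on $E_s\cap{\rm Dom}\,y_i$. The gauge $A_3=0$ is reached by the unitary $W(s)$ that solves $W'=[P',P]W$, $W(0)=1$, which maps $E_0$ onto $E_s$ [17]. Like $P$, its conjugate by $e^{i\xi\cdot y}$ is analytic in $(s,\xi)$. Therefore $W^\dagger y_iW-y_i$ is bounded and smooth in $s$.

### 3.3. Two examples

Two backgrounds will serve as local models.

*The constant field.* Let $\varphi=2y_3$. Then $\mathcal D\mathcal D^\dagger=-\nabla^2+m^2-4\sigma_3$ consists of a Landau Hamiltonian, an oscillator and a spin term. In the symmetric gauge its zero modes are

$$\psi=\begin{pmatrix}1\\0\end{pmatrix}F(w)\,e^{-|w|^2/2-(y_3-s)^2},\qquad w=y_1+iy_2,\tag{3.11}$$

with $F$ entire. This is the Bargmann realization of $\mathcal H$, and (3.9) gives $X_1+iX_2=c^\dagger$, $X_3=s$, $A_3=0$. The constant field thus produces the vacuum. We denote its projector by $P_{\rm vac}$.

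*One Dirac monopole.* Let $\varphi=k/2r$, with $r=|y-z|$, $k\neq0$ and $s\ne0$. Hardy's inequality gives

$$2|s|\,\|u\|\le(|k|+1)\|\mathcal Du\| .\tag{3.12}$$

The zero modes are known [19], but we need to be sure that there are no further square integrable ones. Write $\sigma\cdot\nabla=\sigma_r(\partial_r+1/r-\Lambda/r)$, where the Dirac operator $\Lambda$ of the sphere anticommutes with $\sigma_r$. It has $|k|$ zero modes, with spin along the magnetic field, so that $\sigma_r=-{\rm sgn}\,k$. Its other eigenvalues are $\pm\nu$ with $\nu^2=l(l+|k|)$, $l=1,2,\dots$ [18].

For $u=r\psi$ the equation reads $\partial_ru=(\Lambda/r-m\sigma_r)u$. In a sector with $\nu\ge1$ the function $g(r)=\langle u,\Lambda u\rangle_{S^2}$ obeys

$$\partial_rg=2\nu^2\|u\|_{S^2}^2/r\ge2\nu|g|/r .$$

If $g$ is positive somewhere, it is not integrable at infinity. If it is negative somewhere, $|g|$ grows at least as $r^{-2\nu}$ at the origin. So a square integrable $u$ has $g\equiv0$, and then $u=0$. There remain the modes

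$$\psi=r^{|k|/2-1}e^{-2s\,{\rm sgn}(k)\,r}\,\omega,\qquad\omega\in{\rm Ker}\,\Lambda.\tag{3.13}$$

Thus the projector $P_z$ of this model has rank $|k|$ if $ks>0$, and vanishes if $ks<0$. In the normalized basis (3.13), $A_3=0$ and $X_i=z_i+O(1/|s|)$. This describes $|k|$ strings on a half line.

## 4. Properties of the Solutions

### 4.1. Comparing backgrounds

Put $\|T\|_1=\|T\|+\sum_{\mu=0}^3\|\delta_\mu T\|$. This norm is submultiplicative, and (3.7) bounds $\|P\|_1$ in terms of $\|G\|$. We need two estimates.

Let $\tilde{\mathcal D}$ belong to a second background, and let $\chi(y)$ be a bounded real function with bounded gradient. Suppose that on the support of $\chi$ the two bundles are identified so that $\chi(\mathcal D-\tilde{\mathcal D})$ is bounded. Then

$$V=\mathcal D\chi-\chi\tilde{\mathcal D},\qquad\tilde V=\tilde{\mathcal D}\chi-\chi\mathcal D$$

are the bounded matrix functions $-\sigma\cdot\partial\chi\pm\chi(\mathcal D-\tilde{\mathcal D})$, and they are annihilated by all the $\delta_\mu$. From (3.6),

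$$P\chi-\chi\tilde P=P\chi\tilde{\mathcal D}\tilde K-(\tilde P\chi\mathcal DK)^\dagger=-PV\tilde K+(\tilde P\tilde VK)^\dagger .\tag{4.1}$$

By (3.7), $\delta_\mu K$ is $K$ times a bounded operator. This gives the first estimate,

$$\|P\chi-\chi\tilde P\|_1\le C\left(\|V\tilde K\|+\|\tilde VK\|\right),\tag{4.2}$$

where $C$ depends only on bounds for $G$ and $\tilde G$.

Next let $P$ and $Q$ be projectors with bounded $\|\cdot\|_1$ norms, and let $\|P-Q\|_1$ be small. The unitary operator [17]

$$U=\big(1+(2P-1)(Q-P)\big)\big(1-(P-Q)^2\big)^{-1/2}$$

obeys $UQ=PU$, and its power series gives $\|U-1\|_1\le C\|P-Q\|_1$. In the gauge $U$, the fields (3.9) of $P$ differ from those of $Q$ by $QU^\dagger[y_i,U]Q$ and $QU^\dagger U'Q$. This gives the second estimate,

$$\|D_3^P-D_3^Q\|+\sum_i\|X_i^P-X_i^Q\|\le C\|P-Q\|_1 .\tag{4.3}$$

To use several models at once, choose functions with $\sum_a\chi_a^2=1$. The map $\psi\mapsto(\chi_a\psi)_a$ is an isometry into the direct sum of the model Hilbert spaces, and it commutes with $y_i$ and $\partial_s$. We may therefore replace $P$ by the projector $\hat P$ with blocks $\chi_bP\chi_a$, without changing the fields.

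### 4.2. The strings

Let all the charges lie in $|y_3|<R$. Cover ${\bf R}^3$ by finitely many open sets of three kinds:

- the half spaces $y_3>R$ and $y_3<-R$;
- a small cube around each charge;
- boxes, possibly unbounded, that lie in $|y_3|<R+1$ at a positive distance from the charges.

Choose subordinate $\chi_a$ with bounded gradients. On the cube around $z$ we compare with the monopole of charge $k_z$. On every other set we compare with the constant field, directing all Dirac strings away from that set. In all cases $|V|,|\tilde V|\le C/(1+|y_3|)$, so that

$$|s|\,\big(|V|+|\tilde V|\big)\le C\,(1+|y_3-s|).$$

By (3.5), or by (3.12) for the monopole model, the right side of (4.2) is $O(1/|s|)$. If $P_a$ denotes the model projector, then in the norm $\|\cdot\|_1$

$$\chi_bP\chi_a=\chi_b\chi_aP_a+O(1/|s|).$$

Let $s\to+\infty$. Up to exponentially small tails, the modes (3.11) lie where the cutoff of the upper half space equals one, and the modes (3.13) lie where the cutoff of their cube equals one. The same is true of the variations $\delta_\mu P_a$. Hence

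$$\Big\|\hat P-\Big(P_{\rm vac}\oplus\bigoplus_{k_z>0}P_z\oplus0\Big)\Big\|_1=O(1/s).\tag{4.4}$$

By (4.3) and Section 3.3, this is the boundary condition (2.4) with the list $p$. For $s\to-\infty$ the lower half space and the charges $k_z<0$ give the list $q$. So the solution has type $(p;q)$.

### 4.3. Decay in the noncommutative plane

Fix $s$ and take the Dirac strings parallel to the $y_3$ axis. Let $\chi(w)$ vanish in a cylinder containing the charges and equal one outside a larger cylinder, and compare with the constant field. Now $V$ and $\tilde V$ are supported away from the Dirac strings, and tend to zero as $|w|\to\infty$ uniformly in $y_3$. By (3.4), (3.5) and Rellich's theorem, $V\tilde K$ and $\tilde VK$ are compact. So $P\chi-\chi P_{\rm vac}$ is compact by (4.1).

The operator $P(1-\chi)$ maps boundedly into the common domain of $X_1$ and $X_2$. This domain is compactly embedded, because by Section 4.2 the $X_i$ are bounded perturbations of (2.3). Hence $P(1-\chi)$ is compact, and so is $P_{\rm vac}(1-\chi)$.

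It follows that $P-P_{\rm vac}$ is compact, and so are its norm derivatives $\delta_\mu(P-P_{\rm vac})$. By (3.8) and (3.10), $[D_3,X_i]=P\,[P',[y_i,P]]\,P$. Modulo compact operators this equals its vacuum value $\delta_{i3}$, so the $B_i$ are compact. Since $[D_3,\Phi]=-B_3$, the distance from $\Phi$ to the compact operators does not depend on $s$. By (2.4) it is zero. This completes the proof of (A).

### 4.4. Fusion into fluxons

Let $p^a$ and $q^a$ lie within $\varepsilon$ of $z^a$. In this subsection $z$ runs over the distinct limit points, and $r$ is the distance to the nearest one. Choose $\chi_0^2+\sum_z\chi_z^2=1$, where $\chi_z=1$ for $r_z\le\varepsilon^{1/2}$ and $\chi_z=0$ for $r_z\ge\varepsilon^{1/4}$. Interpolating in $\log r$, we can arrange $|\partial\chi_a|\le C/(r|\log\varepsilon|)$.

Put the Dirac strings on the segments from $q^a$ to $p^a$. On the support of $\chi_0$ the background then differs from the constant field by dipole potentials, which are bounded by $C\varepsilon/r^2\le C\varepsilon^{1/2}/r$. We apply (4.2) and Hardy's inequality, once with the constant field and once with $\tilde{\mathcal D}=\mathcal D$:

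$$\|P\chi_0-\chi_0P_{\rm vac}\|_1+\sum_z\|[P,\chi_z]\|_1\le C/|\log\varepsilon| .\tag{4.5}$$

The constant is independent of $s$ and $\varepsilon$, by (3.5).

The integral kernels of $P_{\rm vac}$ and $\delta_\mu P_{\rm vac}$ are square integrable in one variable, uniformly in the other and in $s$. Their products with bounded functions supported in $r\le\varepsilon^{1/4}$ therefore tend to zero. So the off-diagonal blocks of $\hat P$ tend to zero, and $\chi_0P\chi_0$ tends to $P_{\rm vac}$. Since $\hat P^2=\hat P$, each block $\chi_zP\chi_z$ is then nearly idempotent, and is close in $\|\cdot\|_1$ to its spectral projector $Q_z$ for the spectrum near one. Thus

$$\sup_s\Big\|\hat P-\Big(P_{\rm vac}\oplus\bigoplus_zQ_z\Big)\Big\|_1\to0 .$$

By continuity the rank of $Q_z$ does not depend on $s$. Letting $s\to+\infty$ at fixed $\varepsilon$ and using (4.4), we see that it equals the number of uncancelled points of $p$ near $z$. The range of $Q_z$ is supported in $r_z\le\varepsilon^{1/4}$, so $Q_zy_iQ_z=z_i+O(\varepsilon^{1/4})$ on it. We choose a parallel frame in this range, restore the cancelled pairs and apply (4.3). This proves (B).

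It was pointed out in [7] that the fluxon has no counterpart among the ordinary solutions (3.1), because its two Coulomb terms cancel. We can now see where it goes. As the charges annihilate, one Dirac zero mode shrinks to a point, and this mode is the extra state in (2.3). This is an abelian instance of monopole bubbling [20].

## 5. Uniqueness

Let $X_i$ be any regular solution of type $(p;q)$, in the gauge $A_3=0$. We shall extract an abelian background from it, and then show that (3.9) reproduces the solution.

### 5.1. Recovering the background

For $y\notin Z$ put $Y_j=2(X_j-y_j)$, and consider $\Delta=\partial_s+\sigma\cdot Y$ in $L^2({\bf R};{\bf C}^2\otimes\mathcal H)$. Equation (2.2) gives

$$\|\Delta u\|^2=\|u'\|^2+\sum_j\|Y_ju\|^2 ,\tag{5.1}$$

and we take the domain of $\Delta$ to be the space on which the right side is finite.

Let $\varrho$ be the smaller of $\frac12$ and the distance from $y$ to $Z$. For the two limiting fluxons $\sum Y_j^2\ge4\varrho^2$. By (2.4), our solution has $\sum Y_j^2\ge\varrho^2$ for $|s|\ge C/\varrho$. The operator $-\partial_s^2+{\bf 1}_{|s|\ge C}$ has a positive lower bound, so by rescaling $s$ we find

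$$f=(\Delta^\dagger\Delta)^{-1}=(-\partial_s^2+Y^2)^{-1},\qquad\|f\|\le C/\varrho^2 .\tag{5.2}$$

The projector $\Pi=1-\Delta f\Delta^\dagger$ onto ${\rm Ker}\,\Delta^\dagger$ is therefore smooth in $y$, and has constant rank on ${\bf R}^3\setminus Z$. Formula (3.7) and Section 4.1 apply to $\Delta$ with the roles of $s$ and $y$ exchanged. The variations are now $i[s,\cdot\,]$ and $\partial/\partial y_j$.

For a fluxon, $\Delta^\dagger$ has no zero modes in the summand ${\bf C}^N$, where its coefficients are constant. In the summand $\mathcal H$ we have $\Delta\Delta^\dagger=-\partial_s^2+Y^2+4\sigma_3$. This has exactly one zero mode, the spin down state $e^{-(s-y_3)^2}|\bar w\rangle$, where $c|\bar w\rangle=\bar w|\bar w\rangle$.

We compare our solution with $X^p$ on $s>-1$ and with $X^q$ on $s<1$. By regularity the gauges of (2.4) extend to these half lines, and $\|V(s)\|,\|\tilde V(s)\|\le C/(1+|s|)$. Since $\|X_3(s)\|\le|s|+C$,

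$$\frac{|y_3|\,\|u(s)\|}{1+|s|}\le\|Y_3u(s)\|+C\|u(s)\| .$$

Hence the right side of (4.2) is $O(1/y_3)$ as $y_3\to+\infty$, uniformly in $w$. The Gaussian zero mode lies in $s>1$ up to exponentially small tails. As in Section 4.2, we conclude that $\Pi$ has rank one. If $v$ is its normalized zero mode, (4.3) gives

$$\varphi(y):=2\langle v,s\,v\rangle=2y_3+O(1/y_3).\tag{5.3}$$

The ranges of $\Pi$ form a line bundle $L$ with connection $\nabla_j=\Pi\,\partial_j$. Formula (3.7) gives

$$\Pi\,\partial_j\Pi=2\Pi\sigma_jf\Delta^\dagger,\qquad\Pi s(1-\Pi)=-\Pi f\Delta^\dagger .\tag{5.4}$$

Inserting these in $[\nabla_j,\nabla_k]=\Pi[\partial_j\Pi,\partial_k\Pi]\Pi$ and in the derivative of $\varphi$, we find

$$i[\nabla_j,\nabla_k]=\epsilon_{jkl}\,\partial_l\varphi,\qquad\partial_l\varphi=-8\langle v,\sigma_lfv\rangle .$$

By the Bianchi identity $\varphi$ is harmonic on ${\bf R}^3\setminus Z$, and by (5.2) $|\partial\varphi|\le C/\varrho^2$. Its singularities are therefore of the form $k_z/2r_z$, and flux quantization makes the $k_z$ integers. After these are subtracted, what remains is an entire harmonic function with bounded gradient. It is affine, and by (5.3) it equals $2y_3$.

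So $\varphi$ has the form (3.1), with integers $k_z$ that we have still to identify. Let $X^E$ be the solution (3.9) of this background, with no added summands. Its two lists are disjoint.

### 5.2. Reciprocity

Denote the Pauli matrices in $\mathcal D$ by $\tau_j$, to distinguish them from those in $\Delta$. Let $\Omega$ be the unit singlet of the two spins, so that $(\tau_j+\sigma_j)\Omega=0$. For $h\in\mathcal H$ define two $L$-valued spinors on ${\bf R}^3\setminus Z$:

$$R_sh=v\,\langle v(s),\Omega h\rangle,\qquad J_sh=v\,\langle(fv)(s),\Omega h\rangle .\tag{5.5}$$

The brackets contract $\mathcal H$ and the $\sigma$ spin. For a function $g(s)$ we have $\int R_sg\,ds=\Pi\,\Omega g$ and $\int J_sg\,ds=\Pi f\,\Omega g$. We claim that for $h\in\mathcal V$, as distributions in $(s,y)$,

$$\mathcal D^\dagger J_sh=0,\qquad\mathcal DR_sh=8\,\partial_sJ_sh,\qquad\mathcal D\,\tau_jR_sh=16\,(y_jJ_sh-J_sX_jh).\tag{5.6}$$

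Indeed, (5.4) implies

$$(\varphi\mp\tau\cdot\nabla)\Pi u-2\Pi su=\mp\Pi\tau_j\partial_ju+2\Pi f(1\mp\tau\cdot\sigma)\Delta^\dagger u ,\tag{5.7}$$

where $\tau\cdot\sigma$ equals $-3$ on the singlet and $1$ on the triplet. Let $g$ be $h$ times a test function of $s$.

With the upper sign only the singlet part of $\Delta^\dagger u$ contributes. It is $-\Omega g'$ for $u=\Omega g$, and $-\Omega Y_jg$ for $u=\tau_j\Omega g$. This gives the last two relations in (5.6).

With the lower sign take $u=\Omega fg$, and use

$$\partial_jf=4fY_jf,\qquad[s,f]=-2f\partial_sf .\tag{5.8}$$

Here and below $\partial_s$ is an operator acting on everything to its right. The terms with $Y_j$ cancel, and the right side of (5.7) becomes $4\Pi f\partial_sf\,\Omega g=-2\Pi[s,f]\Omega g$. Thus $(\varphi+\tau\cdot\nabla)\Pi f\Omega g=\Pi f\Omega\,(2sg)$, which is the first relation.

Next we show that $J_sh$ is square integrable. Iterating (5.8) gives

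$$\partial_j\partial_jf-4[s,[s,f]]=-32\,f\,(1+\partial_sf\partial_s-Y_jfY_j)\,f=-32\,f\,\Omega^\dagger\Pi\,\Omega\,f .$$

All these operators have continuous integral kernels in $s$, because evaluation at a point is bounded in the norm (5.1). On the diagonal the double commutator vanishes. The nonnegative function $F(y)=\langle h,f(s,s)h\rangle$ therefore obeys

$$-\partial_j\partial_jF=32\,|J_sh|^2 .\tag{5.9}$$

A nonnegative superharmonic function on the complement of a finite set is at least the Newtonian potential of its source [21]. Hence

$$F(y)\ge\frac8\pi\int\frac{|J_sh(y')|^2}{|y-y'|}\,d^3y' .$$

On the other hand, $F$ is the supremum of $|\langle h,u(s)\rangle|^2$ over $\mathcal H$-valued $u$ for which the right side of (5.1) equals one. Since $X_3$ is bounded on $[s-1,s+1]$, the one dimensional Sobolev inequality gives $F\le C\|h\|^2/y_3$ for large $y_3$. We multiply by $y_3$ and let $y_3\to\infty$ at fixed $w$. This shows that $J_s$ is a bounded map from $\mathcal H$ to $E_s$, locally uniformly in $s$.

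Now let $\eta(s)\in E_s$ be a parallel section with $y_j\eta$ square integrable, and let $\gamma(s)$ be a test function. Let $\chi(y)$ be a standard cutoff that removes the balls of radius $\varepsilon$ around $Z$ and the region $|y|>1/\varepsilon$. We pair the last two relations of (5.6) with $\gamma\chi\eta$.

On the left we use $\mathcal D^\dagger(\chi\eta)=(\tau\cdot\partial\chi)\eta$ and $\int|R_sh|^2ds\le\|h\|^2$. The result is bounded by $\|h\|\,\|\partial\chi\|_{L^2}$ times the norm of $\gamma\eta$ on the support of $\partial\chi$, separately for the inner and outer cutoffs. Near $Z$ the last two factors are $O(\varepsilon^{1/2})$ and $O(1)$. At infinity they are $O(\varepsilon^{-1/2})$ and $O(\varepsilon)$. So the left sides vanish as $\varepsilon\to0$, and we obtain

$$\partial_s\langle\eta,J_sh\rangle=0,\qquad\langle X_j^E\eta,J_sh\rangle=\langle\eta,J_sX_jh\rangle .\tag{5.10}$$

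Thus, in the gauge $A_3=0$ for both solutions, $J_s$ is a constant bounded operator $J$. It is nonzero, because $fv\ne0$. The domains used in (5.10) are cores for each $X_j$ and $X_j^E$, since both solutions are bounded perturbations of fluxons. So $J$ intertwines these self-adjoint operators. By polar decomposition, *$X$ restricted to $({\rm Ker}\,J)^\perp$ is gauge equivalent to $X^E$ restricted to the closure of the range of $J$.*

### 5.3. Reducible solutions

It remains to understand direct sums. We claim that *if a solution of type $(p;q)$ is an orthogonal sum of two solutions, then one of them is a finite sum of constants $X_i=z_i$, where each $z$ belongs to both lists.*

Let $Q$ project onto a summand. In the gauge (2.4) we have $[X_i^p,Q]=O(1/s)$. Let $Q_0$ be the block of $Q$ in $\mathcal H$. The component $i=3$ shows that the off-diagonal blocks are $O(s^{-2})$, so $Q_0^2=Q_0+O(1/s)$. The other two components give $[c,Q_0]=O(1/s)$.

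Let $|w\rangle$ be a normalized coherent state, and put $\beta(w)=\langle w|Q_0|w\rangle$. Then $(c-w)Q_0|w\rangle=O(1/s)$. Since $c-w$ is bounded below by one on the complement of $|w\rangle$, we get $Q_0|w\rangle=\beta(w)|w\rangle+O(1/s)$. Hence $\beta^2=\beta+O(1/s)$, uniformly in $w$. By continuity $\beta$ stays near $0$, or stays near $1$, for all $w$ and all large $s$. Exchanging the summands if necessary, we may assume that $\beta=O(1/s)$.

With $T_u=e^{uc^\dagger-\bar uc}$ we have

$$\int\frac{d^2w}\pi\,\beta(w)\,|w\rangle\langle w|=\int\frac{d^2u}\pi\,e^{-|u|^2}\,T_uQ_0T_u^\dagger ,$$

since both sides have the same expectation value in every coherent state. The left side is $O(1/s)$. The right side is $Q_0+O(1/s)$, because $\|T_uQ_0T_u^\dagger-Q_0\|\le C|u|/s$. Therefore $\|Q_0\|=O(1/s)$.

It follows that the projection $\pi$ onto ${\bf C}^{N_+}$ is nearly isometric on the range of $Q$. This range is thus finite dimensional, and for $h$ in it

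$$\pi X_ih={\rm diag}(p_i)\,\pi h+O(1/s)\|h\| .\tag{5.11}$$

The same argument applies for $s\to-\infty$. It selects the same summand, since the two summands cannot both be finite dimensional.

On this summand the $X_i(s)$ are therefore finite matrices, bounded on the whole line. Equation (2.2) gives

$$\tfrac12\,({\rm Tr}\,X_1^2)''=\sum_i{\rm Tr}\,(X_i')^2 .$$

A bounded convex function on the line is constant. So the $X_i$ are constant, and by (2.2) they commute. By (5.11) and its counterpart at $s\to-\infty$, each joint eigenvalue belongs to both lists. This proves the claim.

### 5.4. End of the proof

The lists of $X^E$ are disjoint, so by Section 5.3 it has no nontrivial decomposition. Hence $J$ has dense range, and $X$ is the direct sum of $X^E$ and a solution on ${\rm Ker}\,J$. Since $X^E$ is infinite dimensional, Section 5.3 shows that the second summand is a finite sum of constants.

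Thus $X$ is one of the solutions of Section 3.2, for some pair of lists. By (A) that pair is its type, and by Section 2.2 the type is $(p;q)$. This proves (C).

## 6. Conclusions

The gauge equivalence classes of regular BPS solutions with the boundary conditions (2.4) are in one-to-one correspondence with the points of

$$\bigsqcup_{N_+,N_-\ge0}{\rm Sym}^{N_+}{\bf R}^3\times{\rm Sym}^{N_-}{\bf R}^3 .$$

In particular, the splitting anticipated in [3] exists at every separation, in every direction, and for all the strings of an $N$-fluxon independently. When $p=q$ the fluxon is the only solution, even if arbitrary dependence on $x_3$ is allowed. Coincident endpoints carry no extra moduli. The rescaling of Section 7 of [3] turns each of our solutions into a dyonic one.

Although the field equations are nonlinear, the endpoints obey an exact superposition law. The gauge invariant function (5.3), which is twice the mean position along $x_3$ of the zero mode of $\Delta^\dagger$, equals

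$$2y_3+\sum_a\frac1{2|y-p^a|}-\sum_b\frac1{2|y-q^b|}$$

at all distances, including those below $\sqrt\theta$.

Two questions remain open. Formula (3.9) reduces the BPS equations to a linear Dirac equation in an explicit background, but we have not expressed its zero modes in special functions. The methods of [19] may be useful for this. We have also not computed the spectrum of fluctuations about the split strings, which for the fluxon is given in [3].
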